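\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{spt}
\DeclareMathOperator{\dist}{dist}

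\begin{document}
\title{Extension of Sobolev and $\BV$ functions\\
from closed sets in metric spaces
\footnote{{\bf 2020 Mathematics Subject Classification}: 30L99, 46E35, 26B30.
\hfill\break {\it Keywords\,}: metric measure space, extension set, function of
bounded variation, variational capacity, one-sided approximation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every closed $\BV$-extension set is a $W^{1,1}$-extension set,
in any complete metric space with a doubling measure and a $(1,1)$-Poincar\'e
inequality. This answers a question of Caputo, Koivu, Lu\v{c}i\'c, and Rajala.
In Euclidean spaces the two optimal extension constants are equal.
More generally, $\BV$ functions on such a set can be extended without creating
new singularities. The proof relies on the equality of the variational
$1$-capacity and $\BV$-capacity relative to quasiopen sets.
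\end{abstract}

\section{Introduction}

A basic question about a function space on a set $E$ is whether its elements
extend to the ambient space with control on the norm.
At the exponent $p=1$ there are two natural spaces to consider, the Sobolev space
$W^{1,1}$ and the space $\BV$ of functions of bounded variation.
The second is easier to work with, because an extension is allowed to jump
at the boundary of $E$, and the problem reduces to one about sets of finite perimeter,
see \cite{BM,CKR}.
A domain or a closed set with the $W^{1,1}$-extension property also has the
$\BV$-extension property, see \cite{KMS,CKLR}.
For domains the converse is false, as the slit disk shows.

The slit disappears when one takes the closure. Caputo, Koivu, Lu\v{c}i\'c,
and Rajala \cite[Question 1.3]{CKLR} asked whether every \emph{closed}
$\BV$-extension set in $\R^n$ is a $W^{1,1}$-extension set, and if so, whether this
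remains true in PI spaces, that is, in complete metric spaces with a doubling measure
and a $(1,1)$-Poincar\'e inequality.
They proved it for compact planar sets whose complement has finitely many components,
and they gave a counterexample in a space that is not PI.
The recent paper \cite{GR2} records the question as open already in $\R^2$.
We answer both parts of it. In the metric setting we write $N^{1,1}$ for the Sobolev
space; a more detailed statement is given in Corollary \ref{cor:closed}.

\begin{theorem}\label{thm:main}
A closed subset of a PI space is a $\BV$-extension set if and only if it is an
$N^{1,1}$-extension set. The optimal constants in the two extension properties are
comparable, with a factor depending only on the doubling and Poincar\'e constants.
In $\R^n$ they are equal.
\end{theorem}

This is a consequence of the following result, which concerns all $\BV$ functions.
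Here $\Vert Du\Vert_E$ is the variation measure of $u$ computed in $E$; the notation is
explained in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:local}
Let $E$ be a closed $\BV$-extension set in a PI space $X$. Then there is a constant $C$
such that every $u\in\BV(E)$ has an extension $v\in\BV(X)$ for which
\begin{itemize}
\item $\Vert v\Vert_{\BV(X)}\le C\Vert u\Vert_{\BV(E)}$,
\item $\Vert Du\Vert_E(A)\le \Vert Dv\Vert(A)\le C\Vert Du\Vert_E(A)$ for all Borel sets
$A\subset E$,
\item $\Vert Dv\Vert$ is absolutely continuous in $X\setminus E$.
\end{itemize}
\end{theorem}

Thus an inequality between norms improves to an inequality between measures.
For domains, the usual way of passing from $\BV$ to $W^{1,1}$ is through \emph{strong}
$\BV$-extensions, whose variation does not charge the boundary, see \cite{GR1,CKR}.
A closed extension set can coincide with its boundary, as some fat Sierpi\'nski
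carpets do, and then strong extensions do not exist, see \cite{GR2}.
Theorem \ref{thm:local} provides a substitute that is always available.

The method also applies to open sets.
Garc\'ia-Bravo and Rajala \cite[Theorem 1.5]{GR2} showed that the two extension
properties are equivalent for bounded planar domains that support a $(1,1)$-Poincar\'e
inequality. Corollary \ref{cor:poincare} gives this in every dimension, together with a
version for PI spaces. In \cite[Theorem 1.4]{GR1} they characterized the
$W^{1,1}$-extension domains among bounded planar $\BV$-extension domains by the pure
unrectifiability of a certain part of the boundary, and observed that their criterion
fails in higher dimensions.
In Corollary \ref{cor:cone} we find a criterion that works in every $\R^n$: the boundary
points without an exterior cone must form a purely unrectifiable set.

Our starting point is an idea of Lahti \cite{L1}. He proved that the variational
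$1$-capacity equals its $\BV$ counterpart relative to quasiopen sets, and used this to
replace each thin layer of a $\BV$ function by a Sobolev function of nearly the same
energy. In Section \ref{sec:cap} we use this procedure to approximate a $\BV$ function
by Sobolev functions that vanish wherever it does.
That step is not new in itself, since it also follows from the one-sided approximation
theorems of \cite{CDLP} in $\R^n$ and of \cite{L2} in PI spaces.

The new argument is in Sections \ref{sec:removal} and \ref{sec:extension}.
Suppose that an extension of $u$ has variation on a compact null set $K$ that
$\Vert Du\Vert_E$ does not charge. Near $K$, the function $u$ differs from a Lipschitz
function by an error that is small in $\BV(E)$, and we apply the extension property a
second time, to this error. What is left of the original extension vanishes on $E$
near $K$, so it can be regularized without changing $u$. Ekeland's variational principle
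then yields an extension that cannot be improved on any $K$.
Unlike the planar proofs in \cite{CKLR,GR2}, this uses no information about the geometry
of the complement of $E$, which is why it works equally well in $\R^n$ and in PI spaces.

\section{Preliminaries}\label{sec:prelim}

Here we fix the notation and state the known results that we use.

We work in a complete metric space $(X,d)$ with a Borel regular measure $\mu$ such that
$0<\mu(B(x,2r))\le C_d\mu(B(x,r))<\infty$ for all open balls $B(x,r)$.
Closed bounded subsets of $X$ are then compact, and finite Borel measures on $X$ are inner
regular with respect to compact sets.
The terms ``null set'' and ``a.e.'' refer to $\mu$. The absolutely continuous and singular
parts of a measure $\nu$ with respect to $\mu$ are denoted by $\nu^a$ and $\nu^s$.
When we write $X=\R^n$, we mean the Euclidean metric and the Lebesgue measure.
The letters $\Om$ and $W$ are reserved for open sets, and $\Lip_c(W)$ consists of the
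Lipschitz functions on $X$ with compact support in $W$. We write $\Lip(u)$ for the
Lipschitz constant, and
\[
\lip u(x):=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(y,x)}.
\]

Let $E\subset X$ be open or closed. A Borel function $g\ge 0$ is an upper gradient of $u$
in $E$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ whenever $\gamma$ is a nonconstant rectifiable
curve in $E$ from $x$ to $y$. It is a $1$-weak upper gradient if this holds outside a curve
family of $1$-modulus zero. The Banach space $N^{1,1}(E)$ consists of the integrable
functions with an integrable upper gradient in $E$, normed by
\[
\Vert u\Vert_{N^{1,1}(E)}:=\int_E(|u|+g_u)\,d\mu,
\]
where $g_u$ is the minimal $1$-weak upper gradient; see \cite{BB}.
By \cite{AILP}, for closed $E$ this is the space $W^{1,1}(E)$ of \cite{CKLR}. For open
$E\subset\R^n$ it is the classical Sobolev space.

Our standing assumption is the $(1,1)$-Poincar\'e inequality: there are $C_P>0$ and
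$\lambda\ge1$ such that
\[
\int_{B(x,r)}|u-u_{B(x,r)}|\,d\mu\le C_P r\int_{B(x,\lambda r)}g\,d\mu
\]
for all balls, all $u\in L^1_{\loc}(X)$, and all upper gradients $g$ of $u$.
Here $u_{B(x,r)}$ is the mean value.
In every doubling space with this property, complete or not, Lipschitz functions are dense
in $N^{1,1}$, see \cite[Theorem 5.1]{BB}.

The capacity $\capa_1(G)$ is the infimum of $\Vert u\Vert_{N^{1,1}(X)}$ over functions with
$u\ge1$ on $G$. A set $D$ is \emph{$1$-quasiopen} if there are open sets $G$ of arbitrarily
small capacity for which $D\cup G$ is open.

We define the variation on a subset as in \cite{CKLR}, by restricting the measure.
Let $E\subset X$ be a Borel set, and let $u$ be integrable on $E\cap K$ for all compact
$K\subset W$. Put
\[
\Vert Du\Vert_E(W):=\inf\liminf_{i\to\infty}\int_{E\cap W}\lip u_i\,d\mu,
\]
the infimum being over sequences of locally Lipschitz functions on $W$ that converge to $u$
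in $L^1(E\cap K)$ for all compact $K\subset W$.
For $u\in L^1(E)$, the formula $\Vert Du\Vert_E(A):=\inf_{W\supset A}\Vert Du\Vert_E(W)$
defines a Borel measure on $X$, see \cite{M,AD}. It is subadditive in $u$, and it vanishes
outside $\overline E$. The space $\BV(E)$ is given by the finiteness of
\[
\Vert u\Vert_{\BV(E)}:=\Vert u\Vert_{L^1(E)}+\Vert Du\Vert_E(E).
\]
For closed $E$ this is the $\BV$ space of the metric measure space $(E,d,\mu|_E)$,
see \cite[Section 2]{CKLR}, and one sets
\[
W_w^{1,1}(E):=\{u\in\BV(E):\,\Vert Du\Vert_E\ll\mu\},
\]
with the norm of $\BV(E)$.
For an open set $\Om$ we recover the usual Banach space $\BV(\Om)$, and on subsets of $\Om$ we
abbreviate $\Vert Du\Vert:=\Vert Du\Vert_\Om$. This agrees with the variation defined through
upper gradients in \cite{L1}, see \cite{AD}. Note that $\Vert Du\Vert_\Om$ may
also charge $\partial\Om$, although this does not enter the norm.

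If $E$ is open or closed and $u\in N^{1,1}(E)$, then
\begin{equation}\label{eq:sobolev}
\Vert Du\Vert_E(A)\le\int_A g_u\,d\mu\quad\textrm{for Borel sets }A\subset E.
\end{equation}
For open $E$ see \cite[Section 2]{L1}. For closed $E$ this follows from the density in energy
of Lipschitz functions in the space $(X,d,\mu|_E)$, see \cite{EB,AILP}; note that in this
space the curves that leave $E$ have modulus zero.

By an \emph{extension} of $u\in L^1(E)$ we mean a function on $X$ that equals $u$ a.e. in $E$.
Directly from the definition of the variation,
\begin{equation}\label{eq:restriction}
\Vert Du\Vert_E\le\Vert Dw\Vert\quad\textrm{for every extension }w\in\BV(X)\textrm{ of }u.
\end{equation}
If $\zeta\in\Lip_c(W)$ and $0\le\zeta\le1$, then by multiplying the approximating functions
by $\zeta$ we get
\begin{equation}\label{eq:cutoff}
\Vert\zeta u\Vert_{\BV(E)}\le\Vert Du\Vert_E(W)+(1+\Lip(\zeta))\int_{E\cap\supp\zeta}|u|\,d\mu.
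\end{equation}

\begin{definition}
A Borel set $E\subset X$ is a \emph{$\BV$-extension set with constant $\Lambda$} if each
$u\in\BV(E)$ has an extension $w$ with $\Vert w\Vert_{\BV(X)}\le\Lambda\Vert u\Vert_{\BV(E)}$.
The infimum of such constants is $\Lambda_{\BV}(E)$, with $\inf\emptyset=\infty$.
We define $N^{1,1}$-extension sets, the number $\Lambda_{N^{1,1}}(E)$, and
$W_w^{1,1}$-extension sets in the same way. As in \cite{CKLR}, the extension need not depend
linearly on $u$.
\end{definition}

The remaining facts concern $\BV$ functions on open sets; unless another reference is given,
they can be found in \cite{M} or \cite[Section 2]{L1}.
The total variation is lower semicontinuous under $L^1_{\loc}$-convergence, bounded sequences in
$\BV(X)$ have subsequences converging in $L^1_{\loc}(X)$, and
\begin{equation}\label{eq:lattice}
\Vert D\min\{u,v\}\Vert(\Om)+\Vert D\max\{u,v\}\Vert(\Om)\le\Vert Du\Vert(\Om)+\Vert Dv\Vert(\Om).
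\end{equation}
If $v\in\BV(X)$, $f\in\BV(\Om)$, and $\eta\in\Lip_c(\Om)$ with $0\le\eta\le1$, then the Leibniz
rule \cite[Lemma 3.2]{HKLS} gives
\begin{equation}\label{eq:leibniz}
d\Vert D((1-\eta)v+\eta f)\Vert\le(1-\eta)\,d\Vert Dv\Vert+\eta\,d\Vert Df\Vert
+\Lip(\eta)|f-v|\chi_\Om\,d\mu.
\end{equation}

For a measurable set $F$, let $I_F$ and $O_F$ be the sets of points where $F$ has density one
and zero, respectively. Let $\partial^*F:=X\setminus(I_F\cup O_F)$ and
$P(F,\cdot):=\Vert D\chi_F\Vert$. The Hausdorff measure of codimension one is
\[
\mathcal H(A):=\lim_{\delta\to0}\,\inf\bigg\{\sum_i\frac{\mu(B(x_i,r_i))}{r_i}:\,
A\subset\bigcup_iB(x_i,r_i),\ r_i\le\delta\bigg\}.
\]
By \cite{A,AMP} there is $\alpha=\alpha(C_d,C_P,\lambda)>0$ such that if $P(F,\Om)<\infty$, then
\begin{equation}\label{eq:perimeter}
\alpha\mathcal H(\partial^*F\cap A)\le P(F,A)\le C_d\mathcal H(\partial^*F\cap A)
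\end{equation}
for Borel sets $A\subset\Om$. For such $A$ and for $u\in\BV(\Om)$ we have the coarea formula
\begin{equation}\label{eq:coarea}
\Vert Du\Vert(A)=\int_{\R}P(\{u>t\},A)\,dt.
\end{equation}
The approximate limits of $u$ are $u^\wedge(x):=\sup\{t:\,x\in O_{\{u<t\}}\}$ and
$u^\vee:=-(-u)^\wedge$. The superlevel sets $\{u^\wedge>t\}$ of $u\in\BV(\Om)$ are
$1$-quasiopen by \cite[Proposition 2.15]{L1}. In particular,
\begin{equation}\label{eq:quasiopen}
I_F\cap\Om\textrm{ is $1$-quasiopen whenever }\chi_F\in\BV(\Om).
\end{equation}

Finally, we need a converse to \eqref{eq:sobolev} in the whole space.

\begin{theorem}[{\cite[Theorem 4.6, Remark 4.7]{HKLL}}]\label{thm:ac}
If $v\in\BV(X)$ and $\Vert Dv\Vert\ll\mu$, then $v$ has a representative in $N^{1,1}(X)$, and
$\Vert v\Vert_{N^{1,1}(X)}\le C_0\Vert v\Vert_{\BV(X)}$ with $C_0=C_0(C_d,C_P,\lambda)$.
\end{theorem}

For $X=\R^n$ we can of course take $C_0=1$. We also fix the constant
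\[
\kappa:=1\quad\textrm{if }X=\R^n,\qquad \kappa:=1+C_d/\alpha\quad\textrm{otherwise}.
\]

\section{Capacities and one-sided approximation}\label{sec:cap}

The goal of this section is Proposition \ref{prop:approx}, in which a $\BV$ function is
regularized while its zero set is preserved. It can also be derived from
\cite[Theorem 3.3]{CDLP} in $\R^n$ (see \cite[Proposition 2.22]{FS}) and, up to the value of
$\kappa$, from \cite[Theorem 1.2]{L2} in general. We give a direct proof by the method of
\cite[Proposition 5.2]{L1}.

\begin{definition}
Let $\emptyset\ne A\subset D\subset\Om$. The capacity $\rcapa_1(A,D,\Om)$ is the infimum of
$\int_\Om g_\psi\,d\mu$ over all $\psi\in N^{1,1}(\Om)$ with $0\le\psi\le1$, $\psi=1$ on $A$,
and $\psi=0$ on $\Om\setminus D$.
The capacity $\rcapa_{\BV}(A,D,\Om)$ is the infimum of $\Vert Dh\Vert(\Om)$ over all
$h\in\BV(\Om)$ with $h^\wedge\ge1$ $\mathcal H$-a.e. on $A$ and $h^\wedge=h^\vee=0$
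$\mathcal H$-a.e. on $\Om\setminus D$.
\end{definition}

We use the following case of Lahti's theorem.

\begin{theorem}[{\cite[Theorem 4.5]{L1}}]\label{thm:cap}
If $D\subset\Om$ is $1$-quasiopen and $A\subset D$ is nonempty and compact, then
$\rcapa_1(A,D,\Om)=\rcapa_{\BV}(A,D,\Om)$.
\end{theorem}

We apply it with $D=I_F\cap\Om$, a set that may well have empty interior.

\begin{lemma}\label{lem:set}
Let $\Om$ be bounded, let $F\subset\Om$ satisfy $P(F,\Om)<\infty$, and let $\eps>0$.
Then there is $\psi\in N^{1,1}(\Om)$ such that $0\le\psi\le\chi_F$ a.e.,
\[
\Vert\psi-\chi_F\Vert_{L^1(\Om)}<\eps,\quad\textrm{and}\quad
\int_\Om g_\psi\,d\mu<\kappa P(F,\Om)+\eps.
\]
\end{lemma}

\begin{proof}
If $\mu(F)<\eps$ we can take $\psi=0$, so assume that $\mu(F)\ge\eps$.
Let $D:=I_F\cap\Om$. We first look for a function $f\in\BV(\Om)$ with $0\le f\le\chi_F$ and a
set $S\subset\Om$ such that $f^\vee=0$ on $\Om\setminus(D\cup S)$ and
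\begin{equation}\label{eq:f and S}
\mu(F\setminus\{f=1\})<\eps,\qquad
\Vert Df\Vert(\Om)+C_d\mathcal H(S)<\kappa P(F,\Om)+\eps.
\end{equation}
When $\kappa=1+C_d/\alpha$, by \eqref{eq:perimeter} we can take $f:=\chi_F$ and
$S:=\partial^*F\cap\Om$.

When $X=\R^n$, take the usual smooth approximations $f_j$ of $\chi_F$ in $\Om$, formed with a
partition of unity and radial mollifiers, see \cite[Theorem 3.9]{AFP}. They satisfy
$f_j\to\chi_F$ in $L^1(\Om)$ and $\Vert Df_j\Vert(\Om)\to P(F,\Om)$. Moreover $f_j\to1/2$ at
$\mathcal H$-a.e. point of $\partial^*F\cap\Om$, because the blow-up of $F$ at such a point is
a half-space. Let $\varphi_j:=\min\{1,(12f_j-8)_+\}$. Then $\varphi_j\to\chi_F$ in $L^1(\Om)$,
and by the chain rule
\[
\Vert Df_j\Vert(\Om)=\tfrac1{12}\Vert D\varphi_j\Vert(\Om)
+\Vert D(f_j-\tfrac1{12}\varphi_j)\Vert(\Om).
\]
The lower limit of the last term is at least $\frac{11}{12}P(F,\Om)$, and so
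$\limsup_j\Vert D\varphi_j\Vert(\Om)\le P(F,\Om)$. Using \eqref{eq:lattice}, and lower
semicontinuity for the functions $\max\{\chi_F,\varphi_j\}$, we get
\[
\limsup_{j\to\infty}\Vert D\min\{\chi_F,\varphi_j\}\Vert(\Om)\le P(F,\Om).
\]
The sets $S_j:=\{x\in\partial^*F\cap\Om:\,f_j(x)\ge2/3\}$ satisfy $\mathcal H(S_j)\to0$ by
dominated convergence. The function $\varphi_j$ vanishes near every other point of
$\partial^*F\cap\Om$, and it equals one where $f_j\ge3/4$. Hence $f:=\min\{\chi_F,\varphi_j\}$
and $S:=S_j$ have the required properties for large $j$.

Now let $\delta>0$ and cover $S$ by balls $B_i=B(x_i,r_i)$ with $r_i\le\delta$ and
$\sum_i\mu(B_i)/r_i<\mathcal H(S)+\delta$. The function
\[
\rho:=\sup_i\,(1-\dist(\cdot,B_i)/r_i)_+
\]
equals one in a neighborhood of $S$. By doubling, \eqref{eq:sobolev}, \eqref{eq:lattice}, and
lower semicontinuity,
\[
\mu(\{\rho>0\})\le C_d\delta(\mathcal H(S)+\delta)\quad\textrm{and}\quad
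\Vert D\rho\Vert(X)\le C_d(\mathcal H(S)+\delta).
\]
Let $h:=\min\{f,1-\rho\}$. Then $h^\wedge=h^\vee=0$ on all of $\Om\setminus D$. If $\delta$ is
small, \eqref{eq:lattice} and \eqref{eq:f and S} give
\[
\mu(F\setminus\{h=1\})<\eps\quad\textrm{and}\quad\Vert Dh\Vert(\Om)<\kappa P(F,\Om)+\eps.
\]
Since $h^\wedge=h$ a.e., there is a compact set $A\subset\{h^\wedge=1\}\subset D$ with
$\mu(F\setminus A)<\eps$; it is nonempty because $\mu(F)\ge\eps$.
By \eqref{eq:quasiopen} and Theorem \ref{thm:cap},
\[
\rcapa_1(A,D,\Om)\le\Vert Dh\Vert(\Om)<\kappa P(F,\Om)+\eps.
\]
As $D$ and $F$ differ by a null set, any almost optimal test function $\psi$ for
$\rcapa_1(A,D,\Om)$ has the asserted properties.
\end{proof}

\begin{proposition}\label{prop:approx}
Let $\Om$ be bounded, let $z\in\BV(\Om)$, and let $\eps>0$. Then there is $m\in N^{1,1}(\Om)$
such that $m=0$ a.e. in $\{z=0\}$,
\[
\Vert m-z\Vert_{L^1(\Om)}<\eps,\quad\textrm{and}\quad
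\int_\Om g_m\,d\mu<\kappa\Vert Dz\Vert(\Om)+\eps.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:coarea} we have $\Vert Dz\Vert=\Vert Dz_+\Vert+\Vert Dz_-\Vert$, so we can treat
$z_+$ and $z_-$ separately and assume that $z\ge0$. Let $\beta>0$. For every $i\in\N$ choose
$t_i\in((i-1)\beta,i\beta)$ such that $F_i:=\{z>t_i\}$ satisfies
\[
\beta P(F_i,\Om)\le\int_{(i-1)\beta}^{i\beta}P(\{z>t\},\Om)\,dt.
\]
Then $|\beta\sum_i\chi_{F_i}-z|\le\beta$ a.e. and
$\beta\sum_iP(F_i,\Om)\le\Vert Dz\Vert(\Om)$. Let $\psi_i$ be given by Lemma \ref{lem:set} for
the set $F_i$, with error $2^{-i}$. The series $m:=\beta\sum_{i=1}^\infty\psi_i$ converges
absolutely in $N^{1,1}(\Om)$, its sum vanishes a.e. in $\{z=0\}$, and
\[
\Vert m-z\Vert_{L^1(\Om)}\le\beta\mu(\Om)+\beta,\qquad
\int_\Om g_m\,d\mu\le\kappa\Vert Dz\Vert(\Om)+\beta.
\]
It remains to choose $\beta$ small.
\end{proof}

\section{Removal of singular variation}\label{sec:removal}

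In this section $E\subset X$ is an arbitrary Borel set. We study how far the singular part of
the variation of a function can be reduced by changing the function only outside $E$.
We begin with a single compact null set.

\begin{lemma}\label{lem:surgery}
Let $v,e\in\BV(X)$ and $\varphi\in N^{1,1}(X)$. Let $K$ be a compact null set, and suppose
that $v=\varphi+e$ a.e. in $E\cap W$ for some open $W\supset K$. Write
\[
a:=\Vert Dv\Vert(K)\quad\textrm{and}\quad b:=\Vert De\Vert(X).
\]
Then for every $\eps>0$ there is $\tilde v\in\BV(X)$ such that $\tilde v=v$ a.e. in $E$ and
\begin{align}
\Vert\tilde v-v\Vert_{\BV(X)}&\le(\kappa+1)(a+b)+\eps,\label{eq:distance}\\
\Vert\tilde v\Vert_{\BV(X)}&\le\Vert v\Vert_{\BV(X)}+(\kappa-1)a+(\kappa+1)b+\eps,
\label{eq:norm}\\
\Vert D\tilde v\Vert^s(X)&\le\Vert Dv\Vert^s(X)-a+b.\label{eq:singular}
\end{align}
\end{lemma}

\begin{proof}
Let $\delta:=\eps/(2\kappa+4)$. Since $\mu(K)=0$, there is a bounded open set $\Om$ with
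$K\subset\Om\subset W$,
\[
\Vert Dv\Vert(\Om)<a+\delta,\quad\textrm{and}\quad\int_\Om g_\varphi\,d\mu<\delta.
\]
The function $z:=v-\varphi-e$ vanishes a.e. in $E\cap\Om$, and
$\Vert Dz\Vert(\Om)\le a+b+2\delta$.
Fix $\eta\in\Lip_c(\Om)$ with $0\le\eta\le1$ and $\eta=1$ on $K$.
Proposition \ref{prop:approx} gives $m\in N^{1,1}(\Om)$ that vanishes a.e. in $E\cap\Om$ and
satisfies
\begin{equation}\label{eq:choice of m}
(1+\Lip(\eta))\Vert m-z\Vert_{L^1(\Om)}<\delta,\qquad
\Vert Dm\Vert(\Om)\le\kappa(a+b)+(2\kappa+1)\delta.
\end{equation}
Define
\[
\tilde v:=v+\eta(m-z).
\]
Then $\tilde v=v$ a.e. in $E$. By \eqref{eq:cutoff}, used with $X$ in place of $E$,
\[
\Vert\tilde v-v\Vert_{\BV(X)}\le\Vert Dm\Vert(\Om)+\Vert Dz\Vert(\Om)+\delta
\le(\kappa+1)(a+b)+(2\kappa+4)\delta,
\]
which is \eqref{eq:distance}.

Next we write $\tilde v=(1-\eta)v+\eta f$, where $f:=m+\varphi+e\in\BV(\Om)$. Note that
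$f-v=m-z$ and that $1-\eta\le\chi_{X\setminus K}$. Thus \eqref{eq:leibniz} and
\eqref{eq:choice of m} give
\begin{align*}
\Vert\tilde v\Vert_{\BV(X)}
&\le\Vert v\Vert_{L^1(X)}+\Vert Dv\Vert(X\setminus K)+\Vert Df\Vert(\Om)+\delta\\
&\le\Vert v\Vert_{\BV(X)}-a+\kappa(a+b)+b+(2\kappa+3)\delta,
\end{align*}
proving \eqref{eq:norm}. Finally, $\Vert Dm\Vert$ and $\Vert D\varphi\Vert$ are absolutely
continuous by \eqref{eq:sobolev}. Taking singular parts in \eqref{eq:leibniz}, we therefore get
\[
\Vert D\tilde v\Vert^s(X)\le\Vert Dv\Vert^s(X\setminus K)+\Vert De\Vert(X).
\]
This is \eqref{eq:singular}, since $\Vert Dv\Vert^s(K)=a$.
\end{proof}

The correction $e$ has singularities of its own, whose location we do not know.
To deal with all of them at once we use Ekeland's variational principle \cite{Ek}, in the
following form. If $J\ge0$ is a continuous function on a complete metric space $(Y,d_Y)$, and
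if $w\in Y$ and $\theta>0$, then there is $v\in Y$ with
\begin{equation}\label{eq:ekeland}
J(v)\le J(w)\quad\textrm{and}\quad
J(v)\le J(\tilde v)+\theta\,d_Y(\tilde v,v)\ \textrm{ for all }\tilde v\in Y.
\end{equation}

\begin{theorem}\label{thm:removal}
Let $w\in\BV(X)$ and let $\nu$ be a finite Borel measure on $X$. Suppose that for every
compact null set $K$ and every $\delta>0$ there are an open set $W\supset K$ and functions
$\varphi\in N^{1,1}(X)$ and $e\in\BV(X)$ such that
\begin{equation}\label{eq:hypothesis}
w=\varphi+e\ \textrm{ a.e. in }E\cap W\quad\textrm{and}\quad\Vert De\Vert(X)\le\nu(K)+\delta.
\end{equation}
Then for every $0<\sigma\le1$ there is $v\in\BV(X)$ such that $v=w$ a.e. in $E$,
\[
\Vert v\Vert_{\BV(X)}\le(\kappa+\sigma)\Vert w\Vert_{\BV(X)},\quad\textrm{and}\quad
\Vert Dv\Vert^s\le\frac{7\kappa}{\sigma}\,\nu^s.
\]
\end{theorem}

\begin{proof}
The set $Y:=\{v\in\BV(X):\,v=w\textrm{ a.e. in }E\}$ is closed in $\BV(X)$, and hence complete.
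Let
\[
J(v):=\Vert v\Vert_{\BV(X)}+(\kappa-1+\sigma)\Vert Dv\Vert^s(X).
\]
The map $v\mapsto\Vert Dv\Vert^s(X)$ is a seminorm dominated by the $\BV$ norm, so $J$ is
continuous. Choose $v\in Y$ as in \eqref{eq:ekeland}, with $\theta:=\sigma/(2\kappa+2)$. Then
\[
\Vert v\Vert_{\BV(X)}\le J(v)\le J(w)\le(\kappa+\sigma)\Vert w\Vert_{\BV(X)}.
\]

Let $K$ be a compact null set, let $\delta>0$, and take $W,\varphi,e$ as in
\eqref{eq:hypothesis}. Since $v=w$ a.e. in $E$, Lemma \ref{lem:surgery} applies to $v$, and it
produces competitors $\tilde v\in Y$. We insert them in \eqref{eq:ekeland}, use
\eqref{eq:distance}--\eqref{eq:singular}, and let $\eps\to0$. With $a$ and $b$ as in the
lemma, the outcome is
\begin{align*}
0&\le(\kappa-1)a+(\kappa+1)b+(\kappa-1+\sigma)(b-a)+\frac\sigma2(a+b)\\
&=-\frac\sigma2\,a+\Big(2\kappa+\frac{3\sigma}{2}\Big)b.
\end{align*}
As $\sigma\le1\le\kappa$, this implies $a\le7\kappa b/\sigma$. Letting $\delta\to0$, we obtain
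\[
\Vert Dv\Vert(K)\le\frac{7\kappa}{\sigma}\,\nu(K)=\frac{7\kappa}{\sigma}\,\nu^s(K).
\]
By inner regularity the same holds for all Borel null sets, and the claim follows.
\end{proof}

A first consequence is that allowing $\BV$ competitors does not essentially lower the cost of
extending a Sobolev trace, whatever the set $E$. In $\R^n$ it does not lower the cost at all.

\begin{corollary}
Let $\varphi\in N^{1,1}(X)$ and $w\in\BV(X)$ agree a.e. in $E$. Then
\[
\inf\{\Vert v\Vert_{N^{1,1}(X)}:\,v=\varphi\textrm{ a.e. in }E\}
\le C_0\kappa\Vert w\Vert_{\BV(X)}.
\]
\end{corollary}

\begin{proof}
Condition \eqref{eq:hypothesis} holds with $W=X$, $e=0$, and $\nu=0$. Combine Theorems
\ref{thm:removal} and \ref{thm:ac}, and let $\sigma\to0$.
\end{proof}

\section{The extension result}\label{sec:extension}

We now turn to Theorems \ref{thm:main} and \ref{thm:local}. The implication from Sobolev
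extension to $\BV$ extension is known, see \cite[Lemma 2.4]{KMS} and
\cite[Proposition 3.4]{CKLR}. We recall the argument in order to keep track of the constant.

\begin{lemma}\label{lem:easy}
Let $E$ be open or closed. Suppose that every $u\in N^{1,1}(E)$ has an extension $w$ with
$\Vert w\Vert_{\BV(X)}\le\Lambda\Vert u\Vert_{N^{1,1}(E)}$. Then $E$ is a $\BV$-extension set
with constant $\Lambda$.
\end{lemma}

\begin{proof}
Given $u\in\BV(E)$, there are $u_i\in N^{1,1}(E)$ with $u_i\to u$ in $L^1(E)$ and
$\limsup_i\Vert u_i\Vert_{N^{1,1}(E)}\le\Vert u\Vert_{\BV(E)}$. For open $E$ see
\cite[Lemma 3.2]{L1}. For closed $E$ we have $\Vert Du\Vert_E(E)=\Vert Du\Vert_E(X)$, and it
suffices to multiply the functions in the definition of $\Vert Du\Vert_E(X)$ by $1$-Lipschitz
cutoff functions of large balls and to take a diagonal sequence. A subsequence of the
extensions of the $u_i$'s converges in $L^1_{\loc}(X)$ to an extension of $u$, and the norm
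bound follows from lower semicontinuity.
\end{proof}

The absolutely continuous part of the variation on $E$ turns out to be under control for
every extension.

\begin{lemma}\label{lem:ac part}
Let $E$ be a $\BV$-extension set with constant $\Lambda$, and let $v\in\BV(X)$ be an extension
of $u\in\BV(E)$. Then $\Vert Dv\Vert^a(A)\le\Lambda\Vert Du\Vert_E(A)$ for all Borel sets
$A\subset E$.
\end{lemma}

\begin{proof}
If a function $f\in\BV(X)$ is a.e. constant on a Borel set $H$, then $I_H$ does not meet
$\partial^*\{f>t\}$ for any $t$. By \eqref{eq:perimeter} and \eqref{eq:coarea} we then have
$\Vert Df\Vert(I_H)=0$, and since $\mu(H\setminus I_H)=0$,
\begin{equation}\label{eq:locality}
\Vert Df\Vert^a(H)=0.
\end{equation}

We can assume that $A$ is compact. Let $W\supset A$ be bounded and open, and take
$\zeta\in\Lip_c(W)$ with $0\le\zeta\le1$ and $\zeta=1$ on $A$. The sawtooth functions
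$s_k(t):=\dist(t,k^{-1}\Z)$ are $1$-Lipschitz, so composing with them does not increase the
variation. By \eqref{eq:cutoff}, the function $\zeta s_k(u)$ has an extension $w_k$ with
\[
\Vert Dw_k\Vert(X)\le\Lambda\big(\Vert Du\Vert_E(W)+(1+\Lip(\zeta))\mu(W)/k\big).
\]
On each of the sets $A\cap\{j\le2kv<j+1\}$, $j\in\Z$, either $w_k-v$ or $w_k+v$ is a.e.
constant. Hence $\Vert Dv\Vert^a(A)=\Vert Dw_k\Vert^a(A)$ by \eqref{eq:locality} and
subadditivity. Letting $k\to\infty$, we get $\Vert Dv\Vert^a(A)\le\Lambda\Vert Du\Vert_E(W)$,
and we conclude by taking the infimum over $W$.
\end{proof}

We can now prove the main result in its general form. Note that by \eqref{eq:restriction},
the measure $\Vert Du\Vert_E$ below is finite on all of $X$.

\begin{theorem}\label{thm:extension}
Let $E\subset X$ be a Borel $\BV$-extension set with constant $\Lambda$, let $u\in\BV(E)$, and
let $0<\sigma\le1$. Then $u$ has an extension $v\in\BV(X)$ such that
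\[
\Vert v\Vert_{\BV(X)}\le(\kappa+\sigma)\Lambda\Vert u\Vert_{\BV(E)},\qquad
\Vert Dv\Vert^s\le\frac{14\kappa\Lambda}{\sigma}\Vert Du\Vert_E^s\quad\textrm{on }X,
\]
and
\[
\Vert Du\Vert_E\le\Vert Dv\Vert\le\frac{15\kappa\Lambda}{\sigma}\Vert Du\Vert_E
\quad\textrm{on }E.
\]
\end{theorem}

\begin{proof}
Let $w$ be an extension of $u$ with $\Vert w\Vert_{\BV(X)}\le\Lambda\Vert u\Vert_{\BV(E)}$.
We verify \eqref{eq:hypothesis} for the measure $\nu:=2\Lambda\Vert Du\Vert_E$.

Let $K$ be a compact null set and let $\delta>0$. Take an open set $\Om\supset K$ with
$\Vert Du\Vert_E(\Om)<\Vert Du\Vert_E(K)+\delta$, and then $\zeta\in\Lip_c(\Om)$ with
$0\le\zeta\le1$ and $\zeta=1$ on an open set $W\supset K$. By the definition of
$\Vert Du\Vert_E(\Om)$, there is a locally Lipschitz function $f$ on $\Om$ such that
\[
\int_{E\cap\Om}\lip f\,d\mu<\Vert Du\Vert_E(K)+\delta\quad\textrm{and}\quad
(1+\Lip(\zeta))\int_{E\cap\supp\zeta}|u-f|\,d\mu<\delta.
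\]
By \eqref{eq:cutoff},
\[
\Vert\zeta(u-f)\Vert_{\BV(E)}\le\Vert Du\Vert_E(\Om)+\Vert Df\Vert_E(\Om)+\delta
\le2\Vert Du\Vert_E(K)+3\delta.
\]
Therefore $\zeta(u-f)$ has an extension $e\in\BV(X)$ with
$\Vert De\Vert(X)\le\nu(K)+3\Lambda\delta$. The function $\varphi:=\zeta f$ belongs to
$\Lip_c(X)\subset N^{1,1}(X)$, and a.e. in $E\cap W$ we have $\varphi+e=f+(u-f)=w$.
Since $\delta$ was arbitrary, the hypothesis of Theorem \ref{thm:removal} holds.

That theorem gives an extension $v$ satisfying the first two inequalities. The estimates on
$E$ then follow from \eqref{eq:restriction} and Lemma \ref{lem:ac part}.
\end{proof}

If $E$ is closed, then $\Vert Du\Vert_E(X\setminus E)=0$, and so the choice $\sigma=1$ gives
Theorem \ref{thm:local}. The next corollary contains Theorem \ref{thm:main}, because
$C_0\kappa=1$ in $\R^n$.

\begin{corollary}\label{cor:closed}
For a closed set $E\subset X$, the following are equivalent:
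\begin{enumerate}[{(1)}]
\item $E$ is a $\BV$-extension set.
\item $E$ is an $N^{1,1}$-extension set.
\item $E$ is a $W_w^{1,1}$-extension set.
\end{enumerate}
When these hold, $W_w^{1,1}(E)=N^{1,1}(E)$ up to the choice of representatives, and
\[
\Lambda_{\BV}(E)\le\Lambda_{N^{1,1}}(E)\le C_0\kappa\Lambda_{\BV}(E).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:sobolev} and the closedness of $E$, we have $N^{1,1}(E)\subset W_w^{1,1}(E)$ and
$\Vert u\Vert_{\BV(E)}\le\Vert u\Vert_{N^{1,1}(E)}$. The same is true with $X$ in place of $E$.
Thus Lemma \ref{lem:easy} shows that each of (2) and (3) implies (1), and that
$\Lambda_{\BV}(E)\le\Lambda_{N^{1,1}}(E)$.

Assume (1), and let $\Lambda>\Lambda_{\BV}(E)$ and $0<\sigma\le1$. If $u\in W_w^{1,1}(E)$, then
$\Vert Du\Vert_E^s=0$, so the extension $v$ from Theorem \ref{thm:extension} belongs to
$W_w^{1,1}(X)$. This proves (3). By Theorem \ref{thm:ac} we can take $v\in N^{1,1}(X)$, with
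\[
\Vert v\Vert_{N^{1,1}(X)}\le C_0(\kappa+\sigma)\Lambda\Vert u\Vert_{\BV(E)}.
\]
In particular $v|_E\in N^{1,1}(E)$ is a representative of $u$. Applying the estimate to
$u\in N^{1,1}(E)$ we get (2), and the remaining inequality follows as $\sigma\to0$ and
$\Lambda\to\Lambda_{\BV}(E)$.
\end{proof}

The equality of the two constants does not extend to all PI spaces, and their ratio has no
universal bound.

\begin{example}
Let $M\ge1$ and $E:=[0,1]$. Equip the real line with the measure that has density $1$ on $E$
and density $M$ elsewhere; this is a PI space. Let $w$ be the zero extension of $u\in\BV(E)$.
Approximating $w$ by Lipschitz functions supported in $(0,1)$, we see that
\[
\Vert w\Vert_{\BV(X)}\le\Vert u\Vert_{\BV(E)}+|u(0+)|+|u(1-)|\le3\Vert u\Vert_{\BV(E)}.
\]
On the other hand, the function $u\equiv1$ has norm one in $N^{1,1}(E)$, and any extension
$v\in N^{1,1}(X)$ must pass continuously from $1$ to $0$ on both sides of $E$. Hence
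$\int_X g_v\,d\mu\ge2M$. Thus $\Lambda_{\BV}(E)\le3$, whereas $\Lambda_{N^{1,1}}(E)\ge2M$.
\end{example}

We end with the consequences for open sets. Here the only obstruction is that
$\Vert Du\Vert_\Om$ may charge $\partial\Om$, as happens along the slit of the slit disk.

\begin{corollary}\label{cor:open}
For an open set $\Om\subset X$, the following are equivalent:
\begin{enumerate}[{(1)}]
\item $\Om$ is an $N^{1,1}$-extension set.
\item $\Om$ is a $\BV$-extension set, and the restrictions of functions in $\Lip_c(X)$ are
dense in $N^{1,1}(\Om)$.
\item $\Om$ is a $\BV$-extension set, and $\Vert Du\Vert_\Om(\partial\Om)=0$ for all
$u\in N^{1,1}(\Om)$.
\end{enumerate}
\end{corollary}

\begin{proof}
That (1) implies (2) follows from Lemma \ref{lem:easy} and the density of $\Lip_c(X)$ in
$N^{1,1}(X)$.

Assume (2), with extension constant $\Lambda$. For $\varphi\in\Lip_c(X)$ we have
$\Vert D\varphi\Vert_\Om\le\Lip(\varphi)\,\mu|_\Om$, and this measure does not charge
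$\partial\Om$. So for $u\in N^{1,1}(\Om)$, by \eqref{eq:restriction} and \eqref{eq:sobolev},
\[
\Vert Du\Vert_\Om(\partial\Om)\le\Vert D(u-\varphi)\Vert_\Om(X)
\le\Lambda\Vert u-\varphi\Vert_{\BV(\Om)}\le\Lambda\Vert u-\varphi\Vert_{N^{1,1}(\Om)}.
\]
The right-hand side can be made arbitrarily small, which gives (3).

Under (3), we have $\Vert Du\Vert_\Om\ll\mu$ on $X$ for all $u\in N^{1,1}(\Om)$, by
\eqref{eq:sobolev}. Theorems \ref{thm:extension} and \ref{thm:ac} then give (1).
\end{proof}

Recall that a $W^{1,1}$- or $\BV$-extension domain $\Om\subset\R^n$ satisfies the measure
density condition
\begin{equation}\label{eq:density}
\mu(\Om\cap B(x,r))\ge cr^n\quad\textrm{for all }x\in\Om\textrm{ and }0<r\le1,
\end{equation}
with some $c>0$; see \cite{HKT} and \cite[Section 2]{GR1}.

\begin{corollary}\label{cor:poincare}
Let $\Om\subset X$ be an open set such that $(\Om,d,\mu|_\Om)$ is doubling and supports a
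$(1,1)$-Poincar\'e inequality. Then $\Om$ is a $\BV$-extension set if and only if it is an
$N^{1,1}$-extension set. For bounded domains in $\R^n$ the doubling assumption can be omitted.
\end{corollary}

\begin{proof}
Lipschitz functions on $\Om$ are dense in $N^{1,1}(\Om)$. Extending them to Lipschitz
functions on $X$ and cutting off outside large balls, we see that the density condition in
Corollary \ref{cor:open}(2) holds. For the last claim, note that a bounded domain satisfying
\eqref{eq:density} is doubling.
\end{proof}

In $\R^n$, condition (3) of Corollary \ref{cor:open} can be expressed geometrically.
By a \emph{cone} we mean a set
\[
V=\{y\in\R^n:\,|y|<r,\ y\cdot\xi>s|y|\},\qquad|\xi|=1,\quad r>0,\quad0<s<1.
\]
Let $Z(\Om)$ be the set of points $x\in\partial\Om$ with no exterior cone, meaning that $x+V$
meets $\Om$ for every cone $V$. A set is purely $(n-1)$-unrectifiable if it meets every
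Lipschitz graph over a hyperplane in a set of $\mathcal H^{n-1}$-measure zero.

\begin{corollary}\label{cor:cone}
A domain $\Om\subset\R^n$, $n\ge2$, is a $W^{1,1}$-extension domain if and only if it is a
$\BV$-extension domain and $Z(\Om)$ is purely $(n-1)$-unrectifiable.
\end{corollary}

\begin{proof}
For a fixed cone $V$, the set $\{x\in\partial\Om:\,(x+V)\cap\Om=\emptyset\}$ is closed, and it
is enough to consider countably many cones. Hence $\partial\Om\setminus Z(\Om)$ is a countable
union of compact sets $K$, each satisfying $(K+V)\cap\Om=\emptyset$ for some cone $V$.
In particular, $Z(\Om)$ is a Borel set.

Suppose that $\Om$ is a $\BV$-extension domain and that $Z(\Om)$ is purely unrectifiable.
Let $w\in\BV(\R^n)$ be an extension of $u\in W^{1,1}(\Om)$. By \eqref{eq:coarea} and
De Giorgi's rectifiability theorem \cite[Theorem 3.59]{AFP} we have $\Vert Dw\Vert(Z(\Om))=0$,
and so $\Vert Du\Vert_\Om(Z(\Om))=0$ by \eqref{eq:restriction}.
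Next let $K$ and $V$ be as above. We use the classical device of mollifying with kernels
$\rho_t$, $0<t\le1$, supported in $tV\subset V$. If $y\in\Om$ and $x\in K$, then $y-x\notin V$,
and so
\[
\nabla(w*\rho_t)(y)=\int_{\R^n\setminus K}\rho_t(y-x)\,dDw(x)\quad\textrm{for }y\in\Om.
\]
With $W_r$ the open $r$-neighborhood of $K$, it follows that
\[
\Vert Du\Vert_\Om(K)\le\liminf_{t\to0}\int_{\Om\cap W_r}|\nabla(w*\rho_t)|\,dy
\le\Vert Dw\Vert(W_{2r}\setminus K),
\]
which tends to zero as $r\to0$. Thus $\Vert Du\Vert_\Om(\partial\Om)=0$, and $\Om$ is a
$W^{1,1}$-extension domain by Corollary \ref{cor:open}.

Conversely, let $\Om$ be a $W^{1,1}$-extension domain. It is a $\BV$-extension domain by
Lemma \ref{lem:easy}. Suppose that some Lipschitz graph $\Gamma$ contains a compact set
$K\subset Z(\Om)$ with $\mathcal H^{n-1}(K)>0$. In the spirit of \cite{GR1}, we construct a
function that jumps only across $K$. Denote by $\Gamma^+$ and $\Gamma^-$ the open regions above
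and below $\Gamma$. By Gagliardo's theorem \cite{Ga} there is $u\in W^{1,1}(\Gamma^+)$ whose
trace on $\Gamma$ is $\chi_K$. Set $u:=0$ outside $\Gamma^+$. Then $u\in\BV(\R^n)$ and
$\Vert Du\Vert^s$ is concentrated on $K$, so that $u|_\Om\in W^{1,1}(\Om)$. Let
$v\in W^{1,1}(\R^n)$ be an extension of $u|_\Om$.

Now $\mathcal H^{n-1}$-a.e. $x\in K$ is a Lebesgue point of $v$ and satisfies
\[
\lim_{r\to0}r^{-n}\int_{B(x,r)\cap\Gamma^+}|u-1|\,dy=0,
\]
see \cite[Sections 3.7 and 3.8]{AFP}. Fix such an $x$. Since $\Gamma$ is a Lipschitz graph,
there are a cone $V$ and $0<\tau<1$ such that $B(y,\tau|y-x|)\subset\Gamma^{\pm}$ for all
$y\in x\pm V$. Since $x\in Z(\Om)$, both $x+V$ and $x-V$ contain points of $\Om$ arbitrarily
close to $x$. By \eqref{eq:density}, both $\Om\cap\Gamma^+$ and $\Om\cap\Gamma^-$ then have
positive upper density at $x$. The Lebesgue value of $v$ at $x$ must therefore equal both $1$
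and $0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A}L. Ambrosio,
\textit{Fine properties of sets of finite perimeter in doubling metric measure spaces},
Set-Valued Anal. 10 (2002), 111--128.

\bibitem{AD}L. Ambrosio and S. Di Marino,
\textit{Equivalent definitions of BV space and of total variation on metric measure spaces},
J. Funct. Anal. 266 (2014), 4150--4188.

\bibitem{AFP}L. Ambrosio, N. Fusco, and D. Pallara,
\textit{Functions of bounded variation and free discontinuity problems},
Oxford University Press, New York, 2000.

\bibitem{AILP}L. Ambrosio, T. Ikonen, D. Lu\v{c}i\'c, and E. Pasqualetto,
\textit{Metric Sobolev spaces I: equivalence of definitions},
arXiv:2404.11190.

\bibitem{AMP}L. Ambrosio, M. Miranda, Jr., and D. Pallara,
\textit{Special functions of bounded variation in doubling metric measure spaces},
Quad. Mat. 14, Seconda Univ. Napoli, Caserta, 2004, 1--45.

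\bibitem{BB}A. Bj\"orn and J. Bj\"orn,
\textit{Nonlinear potential theory on metric spaces},
EMS Tracts in Mathematics 17, European Mathematical Society, Z\"urich, 2011.

\bibitem{BM}Yu. D. Burago and V. G. Maz'ya,
\textit{Potential theory and function theory for irregular regions},
Consultants Bureau, New York, 1969.

\bibitem{CKLR}E. Caputo, J. Koivu, D. Lu\v{c}i\'c, and T. Rajala,
\textit{Closed BV-extension and $W^{1,1}$-extension sets},
arXiv:2503.15716.

\bibitem{CKR}E. Caputo, J. Koivu, and T. Rajala,
\textit{Sobolev, BV and perimeter extensions in metric measure spaces},
Ann. Fenn. Math. 49 (2024), 135--165.

\bibitem{CDLP}M. Carriero, G. Dal Maso, A. Leaci, and E. Pascali,
\textit{Relaxation of the non-parametric Plateau problem with an obstacle},
J. Math. Pures Appl. (9) 67 (1988), 359--396.

\bibitem{Ek}I. Ekeland,
\textit{On the variational principle},
J. Math. Anal. Appl. 47 (1974), 324--353.

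\bibitem{EB}S. Eriksson-Bique,
\textit{Density of Lipschitz functions in energy},
Calc. Var. Partial Differential Equations 62 (2023), Paper No. 60.

\bibitem{FS}E. Ficola and T. Schmidt,
\textit{Lower semicontinuity and existence results for anisotropic TV functionals with signed
measure data},
arXiv:2404.07631.

\bibitem{Ga}E. Gagliardo,
\textit{Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni in
$n$ variabili},
Rend. Sem. Mat. Univ. Padova 27 (1957), 284--305.

\bibitem{GR1}M. Garc\'ia-Bravo and T. Rajala,
\textit{Strong $BV$-extension and $W^{1,1}$-extension domains},
J. Funct. Anal. 283 (2022); arXiv:2105.05467.

\bibitem{GR2}M. Garc\'ia-Bravo and T. Rajala,
\textit{Extension properties of planar subsets supporting a weak $(1,1)$-Poincar\'e inequality},
arXiv:2609.07790.

\bibitem{HKT}P. Haj\l{}asz, P. Koskela, and H. Tuominen,
\textit{Sobolev embeddings, extensions and measure density condition},
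J. Funct. Anal. 254 (2008), 1217--1234.

\bibitem{HKLL}H. Hakkarainen, J. Kinnunen, P. Lahti, and P. Lehtel\"a,
\textit{Relaxation and integral representation for functionals of linear growth on metric
measure spaces},
Anal. Geom. Metr. Spaces 4 (2016), 288--313.

\bibitem{HKLS}H. Hakkarainen, R. Korte, P. Lahti, and N. Shanmugalingam,
\textit{Stability and continuity of functions of least gradient},
Anal. Geom. Metr. Spaces 3 (2015), 123--139.

\bibitem{KMS}P. Koskela, M. Miranda, Jr., and N. Shanmugalingam,
\textit{Geometric properties of planar BV-extension domains},
Around the research of Vladimir Maz'ya I, Springer, New York, 2010, 255--272.

\bibitem{L1}P. Lahti,
\textit{Approximation of BV by SBV functions in metric spaces},
arXiv:1806.04647.

\bibitem{L2}P. Lahti,
\textit{Capacities and 1-strict subsets in metric spaces},
arXiv:1903.04358.

\bibitem{M}M. Miranda, Jr.,
\textit{Functions of bounded variation on ``good'' metric spaces},
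J. Math. Pures Appl. (9) 82 (2003), 975--1004.

\end{thebibliography}
\end{document}
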